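# Probing the diamagnetic term beyond the coupled-oscillator approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne detection of a cavity field is known to estimate the diamagnetic, or $A^2$, constant $D$ almost optimally when matter is modelled as an oscillator. We remove this approximation. For the Dicke model with any number $N$ of emitters, we prove an explicit, $N$-independent lower bound on the fraction of the ground-state quantum Fisher information that homodyne detection extracts, up to and including the critical point. Near that point both Fisher informations are of order $\min\{(D-D_{\rm crit})^{-2},N^{4/3}\}$, and their ratio tends to one as this scale diverges. For arbitrary matter at any temperature, the homodyne information never falls below that of an empty cavity in its ground state. Finally, we give a test that certifies the diamagnetic term without a model of the matter, and we show that its error exponent is minimax optimal among all measurements on the field.

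---

**Introduction.** In the ultrastrong coupling regime, the size of the $A^2$ term decides whether a few-mode model of light and matter has a phase transition, and its value in circuit QED has been disputed [1,2]. Rossi *et al.* [3] proposed to measure it. They computed the quantum Fisher information (QFI) of $D$ in the ground state of two coupled oscillators. They found homodyne detection close to optimal at moderate coupling and asymptotically optimal near criticality. Finite-size effects, temperature and imperfect knowledge of the other parameters were left open.

The first of these gaps is the most pressing, because the oscillator approximation fails at criticality, where its QFI diverges. Related optimality results for homodyne detection also concern Gaussian states [4–6]. For finite $N$, critical exponents are known from scaling arguments and numerical diagonalization, including the exponent $4/3$ of the fidelity susceptibility [7–9]. To our knowledge, no bound valid for all $N$ says how much of this information a measurement on the field can extract.

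In this Letter we prove such a bound on the whole parameter range of Ref. [3] and at its critical boundary. We then give two results that require no model of the matter. Their closest precedent is Brorsen's sum-rule bound on a ground-state quadrature variance [10], which we extend to all exponential moments and all temperatures. The proofs are in the appendices.

**The model.** Set $\hbar=1$, $x=(a+a^\dagger)/\sqrt{2\omega_a}$ and $p=i\sqrt{\omega_a/2}\,(a^\dagger-a)$. A mode of known frequency $\omega_a$, with diamagnetic term $D(a+a^\dagger)^2$ and linear coupling to matter, is described by

$$\mathcal H=\tfrac12p^2+\tfrac12kx^2+xJ+\mathcal H_{\rm m},\qquad k=\Omega^2=\omega_a^2+4\omega_aD>0. \tag{1}$$

By *arbitrary matter* we mean that $J$ and $\mathcal H_{\rm m}$ are Hermitian matrices of any size, or that they describe finitely many stable, linearly coupled oscillators.

The Dicke model with collective coupling $\lambda>0$ has

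$$\mathcal H_{\rm m}=\frac{\omega_b}2\sum_{i=1}^N(1+\sigma_i^z),\qquad J=-\frac g{\sqrt N}\sum_{i=1}^N\sigma_i^x,\qquad g=\lambda\sqrt{2\omega_a}. \tag{2}$$

The case $N=1$ is the Rabi model. Replacing the emitters by one oscillator, with coordinate $y$, gives the model of Ref. [3], which we label $N=\infty$. Its stiffness matrix is

$$K=\begin{pmatrix}k&-c\\-c&\omega_b^2\end{pmatrix},\qquad c=2\lambda\sqrt{\omega_a\omega_b}.$$

It is stable when $\delta=k-c^2/\omega_b^2=4\omega_a(D-D_{\rm crit})$ is positive, where $D_{\rm crit}=\lambda^2/\omega_b-\omega_a/4$. Its ground state is then proportional to $e^{-q^TAq/2}$, with $q=(x,y)$ and $A=K^{1/2}$. Our bounds involve the frequency

$$\Gamma=A_{22}=\frac{\omega_b(\omega_b+\sqrt\delta)}{\sqrt{k+\omega_b^2+2\omega_b\sqrt\delta}},\qquad \frac{\omega_b^2}{\sqrt{k+\omega_b^2}}\le\Gamma\le\omega_b, \tag{3}$$

which stays positive at the critical point.

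**Quantum estimation methods.** Let $F$ be the Fisher information (FI) about $D$ in a measurement of $x$, and let $H$ be the QFI of the joint state of light and matter. After $n$ repetitions, an unbiased estimator has variance at least $1/(nF)$ for homodyne detection and at least $1/(nH)$ for any measurement [11]. The efficiency of homodyne detection is $R=F/H\le1$.

We write $X=\langle x^2\rangle$ and $P=\langle p^2\rangle$. For two oscillators, $X_\infty=\Gamma/(2\omega_b\sqrt\delta)$, and $F_\infty$ and $H_\infty$ are the quantities computed in Ref. [3].

**Results: Estimation with finitely many emitters.** Our main result is that, *in the ground state of the Dicke model, for every $N\ge1$ and every $D\ge D_{\rm crit}$,*

$$\boxed{\ \frac{H_N}{F_N}\le1+\frac{X_N}{2\Gamma\,{\rm Var}(x^2)}\le1+\frac1\Gamma\min\Big\{\frac\Omega2,\frac5{8X_N}\Big\}.\ } \tag{4}$$

In particular, $R_N\ge2\Gamma/(2\Gamma+\Omega)$ for all $N$. For $D=0$ and $\omega_a=\omega_b$, homodyne detection therefore extracts at least $2-\sqrt2>58\%$ of the QFI at every coupling up to the critical one. For $\omega_b\gg\Omega$ it extracts almost all of it. The moments in (4) can be obtained from the homodyne data themselves.

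The first inequality can be compared with Ref. [3]. Inserting the Gaussian moments at $\Omega=\omega_b$ gives $1+\sqrt\delta/\omega_b$ as $\delta\to0$, which is exactly the leading critical correction found there.

At moderate coupling a second estimate is stronger. Let

$$X^{(2)}=\frac1{2\Omega}+\frac{\lambda^2\omega_a(2\Omega+\omega_b)}{\Omega^3(\Omega+\omega_b)^2}$$

be the expansion of $X_\infty$ to order $\lambda^2$ at fixed $k$. Set $\zeta=\partial_kX^{(2)}/\partial_kX_\infty=1-O(\lambda^4)$. *For every $N$ and every $D>D_{\rm crit}$,*

$$\zeta^2F_\infty\le F_N\le H_N\le H_\infty. \tag{5}$$

The oscillator QFI is thus a true upper bound for every finite system, and $R_N\ge\zeta^2R_\infty$. For $0\le D\le D_{\rm TRK}=\lambda^2/\omega_b$, the weak-coupling expansion of $R_\infty$ in Ref. [3] becomes the guarantee

$$R_N\ge1-\frac{8\omega_a^2\lambda^2}{(\omega_a+\omega_b)^4}-O(\lambda^4),$$

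with a remainder independent of $N$. At $\omega_a=\omega_b=5\lambda$ and $D=D_{\rm TRK}$, the closed forms give $\zeta\simeq0.973$ and $R_\infty\simeq0.980$. Hence $R_N>0.92$, even for a single emitter.

We next determine what replaces the divergence of $H_\infty$. Fix $\omega_a,\omega_b,\lambda$ and $\delta_0>0$, and let $\ell=\min\{\delta^{-1/2},N^{1/3}\}$. *Uniformly in $N\ge1$ and $0\le\delta\le\delta_0$,*

$$X_N\asymp\ell,\qquad F_N\asymp H_N\asymp\ell^4,\qquad 1-R_N=O(1/\ell). \tag{6}$$

Here $\asymp$ means that the ratio lies between two positive constants. At the critical point, homodyne detection attains the $N^{4/3}$ scaling and misses only a fraction $O(N^{-1/3})$ of the QFI. It becomes optimal along any path with $N\to\infty$ and $D\downarrow D_{\rm crit}$, including paths on which the oscillator approximation fails.

**Results: Estimation with arbitrary matter.** An *equilibrium state* will mean a Gibbs state of (1) at inverse temperature $\beta$, or a nondegenerate ground state ($\beta=\infty$). *For arbitrary matter in any equilibrium state,*

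$$H\ge F\ge\frac{(\partial_DX)^2}{{\rm Var}(x^2)}\ge\frac{2\,[1+{\rm sech}(\beta\Omega)]}{(\omega_a+4D)^2}. \tag{7}$$

Ref. [3] obtained $2/(\omega_a+4D)^2$ as the zero-coupling limit of the QFI. By (7), it is the exact minimum of both $F$ and $H$ over all matter, couplings and temperatures. This includes the superradiant regime.

**Results: Model-free discrimination.** Converting $X$ into a value of $D$ requires a model of the matter. A lower bound on $D$ does not. Let $\varphi(\omega)=(\omega/2)\coth(\beta\omega/2)$. *For arbitrary matter in any equilibrium state,*

$$\langle e^{tp}\rangle\le e^{t^2\varphi(\Omega)/2}\qquad\text{for all real }t. \tag{8}$$

Consider the null hypothesis that $D\le D_0$ and $\beta\ge\beta_0$, with the matter unspecified. Let $\sigma_0^2$ be $\varphi(\Omega)$ evaluated at $D_0$ and $\beta_0$, and fix $r>1$. Measure $p$ on $n$ copies, and reject the hypothesis if $n^{-1}\sum_jp_j^2\ge r\sigma_0^2$. *The worst-case probability of a false rejection satisfies*

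$$\alpha_n\le e^{-nI(r)},\qquad I(r)=\tfrac12(r-1-\ln r). \tag{9}$$

By the law of large numbers, the test rejects every equilibrium state with $P>r\sigma_0^2$ with probability tending to one. *No test on the cavity field with this property has an exponent larger than $I(r)$, even if it measures all copies collectively.*

At zero temperature the test eventually excludes every $D_0$ below $D_{\rm cert}=(4P^2-\omega_a^2)/(4\omega_a)$. If the system happens to be a Dicke model with $D=D_{\rm TRK}$, then for every $N$

$$\frac{D_{\rm cert}}D\ge1-\frac{\omega_b^2}{(\omega_a+\omega_b)^2+4\omega_aD}. \tag{10}$$

At resonance, at least three quarters of $D$ can be certified without knowing $N$, $\lambda$, $\omega_b$ or the level structure. The discrimination schemes of Ref. [3], in comparison, require both hypotheses to be fully specified.

**Measuring the cavity field.** As in Ref. [3], the field may be released by switching off the interaction suddenly. A pure-loss channel then replaces $p$ by $\sqrt{1-\eta}\,p+\sqrt\eta\,p_{\rm vac}$. For $D_0\ge0$, the vacuum variance $\omega_a/2$ is at most $\sigma_0^2$. Under the null hypothesis the detected variable therefore obeys (8) with $\sigma_0^2$ in place of $\varphi(\Omega)$, and (9) holds for any unknown loss $\eta$. The test does require a calibrated phase reference, since an admixture of $x$ could imitate the signal.

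**Outlook and conclusions.** The near-optimality of homodyne detection for estimating $D$ survives at finite $N$, and it becomes exact in the large-$N$ critical limit. The minimum information (7) and the test (9) rest only on the form of Hamiltonian (1).

We have not bounded the efficiency for $D<D_{\rm crit}$, at positive temperature, or for photon counting. We also take (1) as given. Whether it is an accurate truncation for a particular device is a separate, gauge-sensitive question [12].

## Appendix A. Sum rules

In the appendices, Fisher informations refer to $k$. Those for $D$ are $16\omega_a^2$ times larger.

Let $E_j$ and $\rho_j$ be the energies and equilibrium populations. For Hermitian $O$, let $\nu_O$ be the positive measure that places the weight

$$|\langle j|O-\langle O\rangle|l\rangle|^2\,\frac{\rho_j-\rho_l}{E_l-E_j}$$

at $\omega=|E_l-E_j|$ for each ordered pair $(j,l)$. At degeneracies the quotient is read as $\beta\rho_j$. The total mass of $\nu_O$ is the static susceptibility of $O$, and

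$$\int\varphi\,d\nu_O={\rm Var}\,O,\qquad\int\omega^2d\nu_O=\langle[O,[\mathcal H,O]]\rangle,\qquad\nu_{i[\mathcal H,O]}=\omega^2\nu_O.$$

As functions of $\omega^2$, $\varphi$ is increasing and concave and $\varphi/\omega^2$ is convex, by the partial-fraction expansion of $\coth$. We use this through Jensen's inequality, as in the Falk–Bruch bound [13,14].

Since $i[\mathcal H,x]=p$, the measure $\nu_p=\omega^2\nu_x$ has mass $1$ and second moment $k$. Therefore

$$P\le\varphi(\Omega)\le kX. \tag{A1}$$

At zero temperature this is the bound of Ref. [10].

Now take $\nu=\nu_{x^2}$, whose mass is $\chi=-2\partial_kX$. Use $i[\mathcal H,x^2]=xp+px$ and the virial identity $P=kX+\langle xJ\rangle$. This gives

$$\int\omega^2d\nu=4X,\qquad\int\omega^4d\nu=4\langle2p^2+2kx^2+xJ\rangle=4(3P+kX)\le16kX. \tag{A2}$$

Cauchy–Schwarz gives $\chi\ge X/k$. The mean of $\omega^2$ under $\nu/\chi$ is thus at most $4k$, so ${\rm Var}(x^2)\le\chi\varphi(2\Omega)$. The Cramér–Rao inequality for the statistic $x^2$ now yields

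$$F\ge\frac{(\chi/2)^2}{{\rm Var}(x^2)}\ge\frac\chi{4\varphi(2\Omega)}\ge\frac{\varphi(\Omega)}{4k^2\varphi(2\Omega)}=\frac{1+{\rm sech}(\beta\Omega)}{8k^2},$$

which is (7).

## Appendix B. Ground-state measure of the Dicke model

### B.1 Path representation

Work in the basis $\sigma_i^x=s_i=\pm1$, in which $-\sigma_i^z$ maps $s$ to the configuration $s^i$ with spin $i$ reversed. By Perron–Frobenius, the ground state $\psi(x,s)$ is unique and positive. It is therefore permutation symmetric and even under $(x,s)\to(-x,-s)$. Let $E_N$ be its energy, let $\mu=\psi^2$, and define

$$G_N(\tau)=\langle xe^{-\tau(\mathcal H-E_N)}x\rangle,\qquad W_N(\tau)=\langle(x^2-X)e^{-\tau(\mathcal H-E_N)}(x^2-X)\rangle.$$

At $\lambda=0$, the imaginary-time process consists of independent stationary Markov processes. The field $x_t$ is Gaussian with covariance $G_0=e^{-\Omega|t-t'|}/(2\Omega)$, and each spin $s_{i,t}$ has covariance $C=e^{-\omega_b|t-t'|}$. Restrict them to a grid of spacing $\epsilon$ in $[-L,L]$ and reweight by

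$$\exp\Big(\epsilon g\sum_tx_tz_t\Big),\qquad z_t=N^{-1/2}\sum_is_{i,t}.$$

As $\epsilon\to0$, dominated convergence and the Feynman–Kac formula [15] give a time-zero law proportional to $(e^{-L\mathcal H}\psi_0)^2$, where $\psi_0$ is the uncoupled ground state. As $L\to\infty$, this law converges to $\mu$ in $L^1$, and the correlation functions converge to $G_N$ and $W_N$. It suffices to prove our inequalities on the grid.

Assume $\delta>0$. The product of the maximal row sums of $\epsilon gG_0$ and $\epsilon gC$ is at most $2g^2/(k\omega_b)+o(1)<1$. Hence, for small $\epsilon$,

$$B=G_0^{-1}-\epsilon^2g^2C>0.$$

The *Gaussian comparison model* replaces $z$ by a Gaussian process of covariance $C$. Its covariances are geometric series of Riemann sums. They converge to those of the two-oscillator ground state, with $z=\sqrt{2\omega_b}\,y$.

Statements below that involve only finite $N$ extend to $\delta=0$ by continuity of the ground state in $k$.

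### B.2 Comparison with two oscillators

Integrating out $x$ leaves a zero-field Ising ferromagnet with the additional weight $\exp(\epsilon^2g^2z^TG_0z/2)$. The inequalities of Griffiths and Lebowitz [16,17] state that, in such a model,

$$0\le{\rm Cov}(s_as_b,s_cs_d)\le\langle s_as_c\rangle\langle s_bs_d\rangle+\langle s_as_d\rangle\langle s_bs_c\rangle.$$

They extend to linear combinations of spins with nonnegative coefficients.

The covariance $Z$ of $z$ therefore satisfies $0\le dZ/d(g^2)\le\epsilon^2ZG_0Z$ entrywise, with $Z=C$ at $g=0$. The Gaussian model saturates the upper inequality, whose right side is monotone on nonnegative matrices. Hence $C\le Z\le Z_\infty$ entrywise.

Write $x=\xi+\bar x$, where $\bar x=\epsilon gG_0z$ and $\xi$ is an independent Gaussian of covariance $G_0$. The covariance of $\bar x$ is $Y=\epsilon^2g^2G_0ZG_0$, and

$${\rm Cov}(x_0^2,x_t^2)=2(G_0)_{0t}^2+4(G_0)_{0t}Y_{0t}+{\rm Cov}(\bar x_0^2,\bar x_t^2).$$

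The last term lies between $0$ and $2Y_{0t}^2$. Using the two bounds on $Z$, we obtain

$$G_N\le G_\infty,\qquad W^{(2)}\le W_N\le2G_N^2\le W_\infty. \tag{B1}$$

Here $W^{(2)}$ is the expansion of $W_\infty=2G_\infty^2$ to order $\lambda^2$ at fixed $k$.

### B.3 Convexity

Given the whole path $\mathbf x=(x_t)$, the emitters are independent, identical Ising chains in a field. Their coupling $\kappa$ satisfies $\tanh\kappa=e^{-\omega_b\epsilon}$.

For two neighbouring spins with joint probabilities $p_{\pm\pm}$, set $U=\sqrt{p_{++}p_{--}}$ and $V=\sqrt{p_{+-}p_{-+}}$, so that $U/V=e^{2\kappa}$. Their covariance is $4(U^2-V^2)$. By Cauchy–Schwarz, each variance is at least $4(U+V)^2$. Their correlation coefficient thus lies in $[0,\tanh\kappa]$.

Correlation coefficients multiply along a two-state Markov chain. The conditional covariance of one chain therefore obeys

$$0\le C^{\mathbf x}_{tt'}\le\sqrt{v_tv_{t'}}\,C_{tt'},\qquad v_t={\rm Var}(s_{i,t}|\mathbf x)\le1. \tag{B2}$$

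The path $\mathbf x$ has density $e^{-S}$, with Hessian $S''=G_0^{-1}-\epsilon^2g^2C^{\mathbf x}$. The matrix $G_0^{-1}$ is tridiagonal with nonpositive off-diagonal entries. Hence $w^TS''w\ge|w|^TB|w|>0$ for $w\ne0$, where $|w|$ is taken entrywise.

Marginals of log-concave densities are log-concave [18], so the homodyne density $\mu_x=\sum_s\mu(x,s)$ is even and log-concave. It is then a mixture of centred uniform densities, whose kurtosis is at least $9/5$. Together with (B1), this gives

$$\tfrac45X^2\le{\rm Var}(x^2)\le2X^2. \tag{B3}$$

Also, by B.2, $\mu(\cdot,s)$ is a mixture of Gaussians of variance $1/(2\Omega)$, so $\partial_x^2\ln\mu\ge-2\Omega$. Since

$$0\ge(\ln\mu_x)''=\mathbb E[\partial_x^2\ln\mu\,|\,x]+{\rm Var}(\partial_x\ln\mu\,|\,x),$$

we conclude that

$${\rm Var}(\partial_x\ln\mu\,|\,x)\le2\Omega. \tag{B4}$$

### B.4 A conditional Poincaré inequality

Let $\partial_if=(f|_{s_i=1}-f|_{s_i=-1})/2$. We claim that, for every real $f(s)$ and every $x$,

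$${\rm Var}(f|x)\le\frac{\omega_b}\Gamma\sum_{i,s}\sqrt{\mu(s|x)\mu(s^i|x)}\,(\partial_if)^2. \tag{B5}$$

We treat the spin law as a log-concave mixture of product measures, an idea taken from Bauerschmidt and Bodineau [19].

Evaluate $f$ on the time-zero spins, and set $\Delta(\mathbf x)=v_0\sum_i\mathbb E[(\partial_if)^2|\mathbf x]$. Given $\mathbf x$ these spins are independent, so the Efron–Stein inequality gives ${\rm Var}(f|\mathbf x)\le\Delta$. By (B2) and Cauchy–Schwarz,

$$\big|\partial_{x_t}\mathbb E[f|\mathbf x]\big|=\frac{\epsilon g}{\sqrt N}\,C^{\mathbf x}_{0t}\,\Big|\sum_i\mathbb E[\partial_if|\mathbf x]\Big|\le\epsilon g\,C_{0t}\sqrt\Delta.$$

Now condition on $x_0$, and let a tilde denote deletion of row and column $0$. A principal submatrix of $G_0^{-1}$ is positive definite with nonpositive off-diagonal entries, so its inverse is entrywise nonnegative. The Neumann series and (B2) then give $0\le(\widetilde{S''})^{-1}\le\tilde B^{-1}$ entrywise.

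The Brascamp–Lieb inequality [18] states that ${\rm Var}\,h\le\mathbb E[\nabla h^T(S'')^{-1}\nabla h]$ for a density $e^{-S}$ with $S''>0$. Apply it to $h=\mathbb E[f|\mathbf x]$ at fixed $x_0$. The law of total variance gives

$${\rm Var}(f|x_0)\le\Lambda\,\mathbb E[\Delta|x_0],\qquad\Lambda=1+\epsilon^2g^2\sum_{t,t'\ne0}C_{0t}(\tilde B^{-1})_{tt'}C_{t'0}.$$

In the Gaussian comparison model, $\mathbf x$ has precision matrix $B$. Given $\mathbf x$, the process $z$ has mean $\epsilon gC\mathbf x$ and covariance $C$. Thus $\Lambda$ equals ${\rm Var}(z_0|x_0)$ in that model, and it converges to $2\omega_b{\rm Var}(y|x)=\omega_b/\Gamma$.

Finally, let $\pi_{\mathbf x}$ be the product law of the time-zero spins. Since $v_0\le\sqrt{v_0}$,

$$\Delta\le\sqrt{v_0}\sum_i\mathbb E[(\partial_if)^2|\mathbf x]=\sum_{i,s}\sqrt{\pi_{\mathbf x}(s)\pi_{\mathbf x}(s^i)}\,(\partial_if)^2.$$

Averaging over $\mathbf x$ at fixed $x_0$, and using concavity of the geometric mean, proves (B5).

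## Appendix C. Efficiency of homodyne detection

Let $\phi=(x^2-X)\psi$ and $m_j=\langle\phi,(\mathcal H-E_N)^j\phi\rangle$. Then $m_0={\rm Var}(x^2)$ and $m_1=2X$.

First-order perturbation theory shows that the score $u=\partial_k\ln\mu$ satisfies $u\psi=-(\mathcal H-E_N)^{-1}\phi$. Because $\psi$ is real,

$$H=\mathbb E u^2=m_{-2},\qquad F=\mathbb E\bar u^2\ge\frac{m_{-1}^2}{m_0},\qquad\bar u=\mathbb E[u|x]. \tag{C1}$$

The inequality is Cauchy–Schwarz applied to $\mathbb E[\bar u(x^2-X)]=\partial_kX=-m_{-1}$.

For real $f(x,s)$, the ground-state equation gives $\langle f\psi,(\mathcal H-E_N)f\psi\rangle=\mathcal E_x(f)+\mathcal E_s(f)$, where

$$\mathcal E_x(f)=\tfrac12\mathbb E(\partial_xf)^2,\qquad\mathcal E_s(f)=\omega_b\int dx\sum_{i,s}\psi(x,s)\psi(x,s^i)(\partial_if)^2.$$

In particular, $\mathcal E_x(u)+\mathcal E_s(u)=m_{-1}$. The associated bilinear form of $u$ and $x^2$ equals $-m_0$, and only $\mathcal E_x$ contributes to it. Cauchy–Schwarz then gives $\mathcal E_x(u)\ge m_0^2/m_1$. By (B5),

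$$H-F=\mathbb E\,{\rm Var}(u|x)\le\frac{\mathcal E_s(u)}\Gamma\le\frac1\Gamma\Big(m_{-1}-\frac{m_0^2}{m_1}\Big). \tag{C2}$$

Put $e_0=m_0/m_{-1}$ and $e_1=m_1/m_0$. Dividing by $F$ and using (C1),

$$\frac HF-1\le\frac{e_0(1-e_0/e_1)}\Gamma\le\frac{e_1}{4\Gamma}.$$

This is the first inequality in (4). Hölder's inequality and (A2) give $e_1^2\le m_3/m_1\le4k$, while (B3) gives $e_1\le5/(2X)$. These prove the second.

For (5), note that $m_0=W_N(0)$, $m_{-1}=\int_0^\infty W_N\,d\tau$ and $m_{-2}=\int_0^\infty\tau W_N\,d\tau$. By (B1), $m_0$ and $m_{-2}$ are at most their oscillator values, and $m_{-1}$ is at least $\zeta$ times its oscillator value. For the Gaussian homodyne distribution, (C1) is an equality. This proves (5).

## Appendix D. Critical scaling

### D.1 The FI is of order $X^4$

From (C1), (B3) and $m_{-1}\ge m_0^2/m_1$, we get

$$F\ge m_0^3/m_1^2\ge\tfrac{16}{125}X^4.$$

For the converse, differentiate $\bar u$:

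$$\bar u'=\mathbb E[\partial_xu|x]+{\rm Cov}(u,\partial_x\ln\mu\,|\,x).$$

Equations (B4) and (B5) give

$$\mathbb E\bar u'^2\le\Big(\sqrt{2\mathcal E_x(u)}+\sqrt{2\Omega\mathcal E_s(u)/\Gamma}\Big)^2\le2(1+\Omega/\Gamma)\,m_{-1}.$$

A log-concave law on the line with variance $X$ satisfies ${\rm Var}\,h\le12X\,\mathbb Eh'^2$ [20]. Also, $m_{-1}\le\sqrt{Fm_0}\le X\sqrt{2F}$. Taking $h=\bar u$ yields

$$F\le1152\,(1+\Omega/\Gamma)^2X^4.$$

In view of (4), it remains only to show $X_N\asymp\ell$ in order to prove (6).

### D.2 Ground-state energy

In the symmetric spin sector, define

$$\hat n=\frac{\mathcal H_{\rm m}}{\omega_b},\qquad y=\frac{\sum_i\sigma_i^x}{\sqrt{2N\omega_b}},\qquad p_y=-\sqrt{\frac{\omega_b}{2N}}\sum_i\sigma_i^y.$$

The spin algebra gives

$$[y,p_y]=i(1-2\hat n/N),\qquad\tfrac12(p_y^2+\omega_b^2y^2)=\omega_b(\hat n+\tfrac12-\hat n^2/N).$$

Set $d_1=p-i(Aq)_1$ and $d_2=p_y-i(Aq)_2$, and let $E_\infty=({\rm tr}A-\omega_b)/2$ be the oscillator ground energy. Expanding the squares and using $\Gamma\le\omega_b$, we find for $\delta\ge0$

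$$\mathcal H=E_\infty+\tfrac12\sum_jd_j^\dagger d_j+\frac{\omega_b\hat n^2-\Gamma\hat n}N\ \ge\ E_\infty+\frac{\omega_b\,\hat n(\hat n-1)}N. \tag{D1}$$

For an upper bound, use the Holstein–Primakoff form $J=-g(b^\dagger\theta+\theta b)$, with $\hat n=b^\dagger b$ and $\theta=\sqrt{1-\hat n/N}$. Extend it to the full Fock space by setting $\theta=0$ for $\hat n>N$. The added sector decouples and lies above $\Omega/2\ge E_N$, so the ground energy is unchanged.

Take the two-oscillator ground state as a trial state. Since $0\le1-\theta\le\hat n/N$,

$$0\le E_N-E_\infty\le\frac{2g}N\sqrt{X_\infty\,\langle\hat n^2(\hat n+1)\rangle_\infty}=O\Big(\frac1{N\delta}\Big)\qquad(0<\delta\le2\delta_0). \tag{D2}$$

The last step is Wick's theorem, since all covariances of the trial state are $O(\delta^{-1/2})$.

### D.3 Field variance

The energy $E_N$ is increasing and concave in $\delta$, with derivative $X_N/2$. Thus $X_N$ is nonincreasing, and (D2) gives

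$$\tfrac\delta2X_N(\delta)\ge E_N(2\delta)-E_N(\delta)\ge\tfrac\delta2X_\infty(2\delta)-O\big(1/(N\delta)\big).$$

Since $X_\infty\asymp\delta^{-1/2}$, there is a constant $M$ such that $X_N\gtrsim\delta^{-1/2}$ for $MN^{-2/3}\le\delta\le\delta_0$. Monotonicity gives $X_N\gtrsim N^{1/3}$ for smaller $\delta$. For the finitely many $N$ with $MN^{-2/3}>\delta_0$, the bound $X_N\ge1/(2\Omega)$ from (A1) suffices.

Conversely, (B1) gives $X_N\le X_\infty\lesssim\delta^{-1/2}$. At $\delta=0$, (D2) implies

$$E_N(0)\le E_N(\delta_0N^{-2/3})\le E_\infty(0)+O(N^{-1/3}).$$

By (D1), $\langle\hat n\rangle=O(N^{1/3})$, so $\langle y^2\rangle\le(2\langle\hat n\rangle+1)/\omega_b=O(N^{1/3})$. The virial identity and (A1) give

$$kX_N\le\Omega/2+c\sqrt{X_N\langle y^2\rangle}.$$

Hence $X_N(0)=O(N^{1/3})$, and monotonicity extends this to $\delta>0$. This proves (6).

## Appendix E. The model-free test

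### E.1 Tail bound

For oscillator matter, $p$ is a centred Gaussian and (8) follows from (A1). For matrix matter we adapt the method of Gaussian domination [14]. Take $\beta<\infty$. The ground state then follows by Fatou's lemma.

The trace ${\rm Tr}(e^{i\vartheta p}e^{-\beta\mathcal H})$ is a Feynman–Kac integral over paths with $x(\beta)=x(0)+\vartheta$. Write $x=\xi+\vartheta h$, with $\xi$ periodic and

$$h(\tau)=\frac{\sinh[\Omega(\tau-\beta/2)]}{2\sinh(\beta\Omega/2)}.$$

We have $h''=kh$ and $h'(0)=h'(\beta)=\varphi(\Omega)$. The free action of $x$ is therefore that of $\xi$ plus $\vartheta^2\varphi(\Omega)/2$. Consequently,

$$\langle e^{i\vartheta p}\rangle=e^{-\vartheta^2\varphi(\Omega)/2}\,\frac{\mathcal Z(\vartheta)}{\mathcal Z(0)},\qquad\mathcal Z(\vartheta)={\rm Tr}\,\mathcal T e^{-\int_0^\beta(\mathcal H+\vartheta h(\tau)J)\,d\tau},$$

where $\mathcal T$ denotes time ordering.

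Because $J$ is bounded, $\mathcal Z$ is entire, and the identity continues to $\vartheta=-it$. There the ordered exponential is a strong limit of products of $m$ factors $e^{-\beta\mathcal H/m}$ interleaved with unitaries. By Hölder's inequality each product has trace norm at most $\mathcal Z(0)$, and so does the limit. This proves (8).

Under the null hypothesis, $\varphi(\Omega)\le\sigma_0^2$. Averaging (8) over a centred Gaussian $t$ of variance $2\gamma$ gives $\langle e^{\gamma p^2}\rangle\le(1-2\gamma\sigma_0^2)^{-1/2}$. Markov's inequality for $n$ copies, with $2\gamma\sigma_0^2=1-1/r$, gives (9).

### E.2 Optimality

Consider two oscillators at inverse temperature $\beta_0$. Let their normal frequencies be $\omega_L<\omega_U$, with weights $w$ and $1-w$ on $x$. Then $k$, $X$ and $P$ are the weighted means of $\omega^2$, $\varphi/\omega^2$ and $\varphi$.

For a null state $\rho_0$, take $\omega_U^2=\omega_a^2+4\omega_aD_0$. For an alternative $\rho_1$, take $\varphi(\omega_U)=r'\sigma_0^2$ with $r'>r$. Use the same $w$ and $\omega_L$ in both, and let $w\propto\sqrt{\omega_L}\to0$. Then $X_0,X_1\to\infty$, $X_1/X_0\to1$, $P_0\to\sigma_0^2$ and $P_1\to r'\sigma_0^2$.

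The reduced cavity states are Gaussian. With $\upsilon=\sqrt{XP}$, each satisfies

$$-\ln\rho=\tfrac12\ln(\upsilon^2-\tfrac14)+\upsilon\ln\Big(\frac{\upsilon+1/2}{\upsilon-1/2}\Big)\Big(\frac{x^2}{2X}+\frac{p^2}{2P}\Big).$$

Their relative entropy $S(\rho_1\|\rho_0)$ therefore tends to $I(r')$.

Fix a sufficiently small $\omega_L$. If a test rejects $\rho_1$ with probability $q_n\to1$, monotonicity of relative entropy gives

$$nS(\rho_1\|\rho_0)\ge q_n\ln(1/\alpha_n)-\ln2.$$

Letting $n\to\infty$, then $\omega_L\to0$ and $r'\downarrow r$, we obtain $\limsup_n n^{-1}\ln(1/\alpha_n)\le I(r)$.

### E.3 Certified fraction

In the Dicke ground state with $\delta>0$, the measure $\nu_p$ has mass $1$ and second moment $k$. By (B1) and Appendix A,

$$\int\omega^{-2}d\nu_p=2\int_0^\infty G_N\,d\tau\le\frac1\delta,\qquad\int\omega^4d\nu_p=k^2+\langle[J,[\mathcal H_{\rm m},J]]\rangle\le k^2+c^2.$$

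Both are equalities for $N=\infty$, where $\omega^2$ takes only the two eigenvalues of $K$.

Let $Q(t)$ be the cubic tangent to $t^{3/2}$ at these two eigenvalues. The function $t^{3/2}$ has positive fourth derivative and negative third derivative. The Hermite interpolation formula then shows that $Q(t)\le t^{3/2}$, that $Q(0)\le0$, and that the leading coefficient of $Q$ is negative. Hence

$$2P_N=\int\omega\,d\nu_p\ge\int\frac{Q(\omega^2)}{\omega^2}\,d\nu_p\ge2P_\infty=A_{11}.$$

At $D=D_{\rm TRK}$, $A_{11}=(k+\omega_a\omega_b)/\sqrt{(\omega_a+\omega_b)^2+4\omega_aD}$. Substitution in $D_{\rm cert}$ gives (10).
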